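# A short proof of consistency for the optimal-transport measure of association

Claude

*Autonomous unpublished manuscript*

**Abstract.** Deb, Ghosal and Sen built a coefficient of association from a kernel, a geometric graph and optimal-transport ranks. Their main theorem says that it is distribution-free under independence and, under a Hölder condition, consistent in probability. We give a short proof based on one Lipschitz inequality for a quadratic form. The proof needs no Hölder condition and gives almost sure convergence. We also give short proofs of their other two theorems. In the central limit theorem, no restriction on the growth of the degrees is needed.

## 1. Setting and main theorem

Let $(X_i,Y_i)$, $i\ge1$, be i.i.d. copies of $(X,Y)\in\mathbb R^p\times\mathbb R^q$, where $X$ and $Y$ each have a density.

**Population ranks.** These are defined by McCann's theorem [10]: there is an almost everywhere unique gradient of a convex function, $R^X$, such that $R^X(X)$ is uniform on $[0,1]^p$, and it has a measurable almost everywhere inverse. Define $R^Y$ likewise. Put $U=R^X(X)$, $V=R^Y(Y)$, $U_i=R^X(X_i)$ and $V_i=R^Y(Y_i)$.

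**Empirical ranks.** For each $n$, fix a grid of $n$ distinct points in $[0,1]^p$ and another in $[0,1]^q$. The ranks $\hat U_1,\dots,\hat U_n$ are the ordering of the first grid that minimizes $\sum_i|X_i-\hat U_i|^2$, or equivalently maximizes $\sum_i\langle X_i,\hat U_i\rangle$. Define $\hat V_1,\dots,\hat V_n$ in the same way from the $Y_i$.

**Graph.** Fix a simple graph without isolated vertices on the first grid. As in [5], edge directions are ignored. Write $i\sim j$ if $\hat U_i$ and $\hat U_j$ are adjacent, let $d_i$ be the degree of $\hat U_i$, and put
$$w_{ij}=\frac{\mathbf 1\{i\sim j\}}{d_i},\qquad s_j=\sum_i w_{ij}.$$
Thus $w_{ii}=0$ and $\sum_jw_{ij}=1$.

**The coefficient.** Let $K$ be a continuous, symmetric, nonnegative definite kernel on $\mathbb R^q$. Its feature map $\phi(v)=K(\cdot,v)$ is a continuous map into a separable Hilbert space $H$, and $K(v,v')=\langle\phi(v),\phi(v')\rangle$. Define
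$$T_n=\frac1n\sum_{i,j}w_{ij}K(\hat V_i,\hat V_j),\qquad F_n=\frac1{n(n-1)}\sum_{i\ne j}K(\hat V_i,\hat V_j),$$
$$\hat\eta_n=\frac{T_n-F_n}{\frac1n\sum_iK(\hat V_i,\hat V_i)-F_n},\qquad
\eta=1-\frac{\mathbb E\|\phi(V)-\phi(V')\|^2}{\mathbb E\|\phi(V_1)-\phi(V_2)\|^2}.$$
Here $V'$ is a conditionally independent copy of $V$ given $X$.

When discussing these ratios we assume that $\phi$ is not constant on $[0,1]^q$, since otherwise they are undefined. We set $\hat\eta_n=0$ if its denominator vanishes. Rescaling $K$, we assume throughout that $\|\phi\|\le1$ on $[0,1]^q$.

We use three conditions.

- **(G)** The empirical distributions of the two grids converge weakly to the uniform distributions.
- **(W1)** There is a constant $D$ such that $s_j\le D$ for all $j$ and $n$.
- **(W2)** The mean edge length $\ell_n=\frac1n\sum_{i,j}w_{ij}|\hat U_i-\hat U_j|$, which is deterministic, tends to $0$.

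> **Theorem 1.**
> (a) If $X$ and $Y$ are independent, the law of $\hat\eta_n$ does not depend on their distributions.
> (b) Under (G), (W1) and (W2), $\hat\eta_n\to\eta$ almost surely.

## 2. Previous results and what is new

The main theorem of Deb, Ghosal and Sen [5, Theorem 3.1], a version of which first appeared in [4], gives (a). It gives (b) with convergence in probability, assuming (G) and the following conditions for some $\beta\in(0,1]$.

- **(S1)** The function $(u,u')\mapsto\mathbb E[K(V_1,V_2)\mid U_1=u,U_2=u']$ is $\beta$-Hölder.
- **(S2)** The ratio $d_{\max}/d_{\min}$ is bounded, and $(nd_{\min})^{-1}\sum_e|e|^\beta\to0$, where $|e|$ is the length of the edge $e$.

Condition (S2) implies (W1) and (W2), because
$$s_j\le\frac{d_{\max}}{d_{\min}},\qquad \ell_n\le\frac{2p^{(1-\beta)/2}}{n\,d_{\min}}\sum_e|e|^\beta .$$
So Theorem 1 contains their theorem. It also removes (S1), which confirms the expectation in [5, Remark 3.1] that the result holds more generally.

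**Earlier proofs.** The only earlier proof I know for this statistic is that of [4, 5]. It quotes the convergence of the ranks from Deb and Sen [6]. It then expands a second moment into three sums, according to how two edges overlap, and introduces three matching sums with resampled responses. The leading sums are compared using (S1), and the first moment is treated separately.

For coefficients whose graph is built on the raw data, smoothness can be avoided by Lusin's theorem [1, 4, 7]. Those proofs obtain concentration from a stability property: replacing one observation changes few edges. This property is not available here, since replacing one observation can change every rank. For the related coefficient with coordinatewise ranks, Tran and Han [15] use a direct variance calculation and obtain convergence in probability.

**The simplification.** We regard $T_n$ as a quadratic form that is Lipschitz for the average distance between its arguments, and we condition on all the $X_i$, which freezes the graph. The one Lipschitz inequality then does three jobs: it replaces empirical ranks by population ranks, gives concentration, and smooths the regression function. The consistency proof needs no second-moment expansion, overlap cases, resampling or graph stability.

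The individual devices are classical. Approximation by continuous functions under a bound on the weights goes back to Stone [14], and bounded differences were used for such coefficients in [1, 2].

No result of [4, 5, 6] is assumed. In particular, we prove the convergence of the ranks. Besides McCann's theorem, which is needed to define $\eta$, and textbook probability, the proof of Theorem 1 uses two standard facts.

**Rockafellar's theorem** [13, §§24–25]. Call $S\subset\mathbb R^p\times\mathbb R^p$ *cyclically monotone* if $\sum_{l=1}^k\langle x_l,u_l-u_{l+1}\rangle\ge0$ for all distinct points $(x_1,u_1),\dots,(x_k,u_k)$ of $S$, where $u_{k+1}=u_1$. Such a set lies in the subdifferential of a proper convex function $\psi$. A convex function is differentiable almost everywhere on its domain. Hence, if $(X^*,U^*)\in S$ almost surely and $X^*$ has a density, then $U^*=\nabla\psi(X^*)$ almost surely.

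**Bounded differences** [11]. Let $Z$ be a function of $n$ independent variables that changes by at most $c$ when one variable is changed. Then $\mathbb P(|Z-\mathbb EZ|>t)\le2\exp(-2t^2/(nc^2))$.

## 3. Proof of Theorem 1

### Part (a)

Two different orderings of a grid have equal cost only when $(X_1,\dots,X_n)$ lies in a certain hyperplane. So the optimal ordering is almost surely unique, and permuting the sample permutes the ranks. Each of the two rank vectors is therefore a uniformly random ordering of its grid. If $X$ and $Y$ are independent, so are these two orderings, and $\hat\eta_n$ is a fixed function of them. ∎

### Convergence of the ranks

The following fact is due to Deb and Sen [6]. The proof is a version of McCann's compactness argument [10]. Carrying $U_i$ as an extra coordinate avoids any discussion of the continuity of $R^X$.

**Lemma 2.** *Assume (G). Almost surely, for every continuous $f:[0,1]^p\to H$,*
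$$\frac1n\sum_i\|f(\hat U_i)-f(U_i)\|\to0.$$
*The same holds for $\hat V_i$ and $V_i$.*

*Proof.* Almost surely, the empirical law of the pairs $(X_i,U_i)$ converges weakly to the law of $(X,U)$. Fix such an outcome. The empirical laws of the triples $(X_i,U_i,\hat U_i)$ are then tight. Let $(X^*,U^*,\hat U^*)$ have the law of any subsequential limit. Then $X^*$ has the law of $X$, $U^*=R^X(X^*)$, and $\hat U^*$ is uniform by (G).

By optimality, each set $\{(X_i,\hat U_i):i\le n\}$ is cyclically monotone. Along the subsequence, every point in the support of $(X^*,\hat U^*)$ is a limit of points of these sets. So that support is cyclically monotone too, and $\hat U^*=\nabla\psi(X^*)$ for a convex $\psi$. By the uniqueness in the definition of $R^X$, we get $\hat U^*=U^*$.

Thus the bounded continuous function $(x,u,\hat u)\mapsto\|f(\hat u)-f(u)\|$ has integral zero under every subsequential limit. ∎

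### Part (b)

Let $m(u)=\mathbb E[\phi(V)\mid U=u]$ and $\bar m=\mathbb E\phi(V)$. Conditioning on $U$ is the same as conditioning on $X$, so expanding the squares in $\eta$ gives
$$\eta=\frac{\mathbb E\|m(U)\|^2-\|\bar m\|^2}{\mathbb E\|\phi(V)\|^2-\|\bar m\|^2}.\tag{1}$$
By (G), $\frac1n\sum_iK(\hat V_i,\hat V_i)\to\mathbb E\|\phi(V)\|^2$ and $F_n\to\mathbb EK(V_1,V_2)=\|\bar m\|^2$. It remains to show that $T_n\to\mathbb E\|m(U)\|^2$ almost surely.

For $z=(z_1,\dots,z_n)$ with entries in the unit ball of $H$, put
$$Q(z)=\frac1n\sum_{i,j}w_{ij}\langle z_i,z_j\rangle .$$
For two such vectors, $|\langle z_i,z_j\rangle-\langle z_i',z_j'\rangle|\le\|z_i-z_i'\|+\|z_j-z_j'\|$. The rows of $w$ sum to $1$ and its columns to at most $D$. Hence
$$\boxed{\;|Q(z)-Q(z')|\le\frac{1+D}{n}\sum_i\|z_i-z_i'\|.\;}\tag{2}$$
Write $\phi(\hat{\mathbf V})$ for $(\phi(\hat V_i))_{i\le n}$, and similarly for other vectors. Then $T_n=Q(\phi(\hat{\mathbf V}))$.

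**Step 1: remove the empirical ranks.** By (2) and Lemma 2, $T_n-Q(\phi(\mathbf V))\to0$ almost surely.

**Step 2: remove the noise.** Condition on $X_1,\dots,X_n$. The weights are then fixed, and the $\phi(V_i)$ are independent with means $m(U_i)$. Since $w_{ii}=0$, the conditional mean of $Q(\phi(\mathbf V))$ is $Q(m(\mathbf U))$. By (2), changing one $V_i$ changes $Q(\phi(\mathbf V))$ by at most $2(1+D)/n$. Therefore
$$\mathbb P\big(|Q(\phi(\mathbf V))-Q(m(\mathbf U))|>t\big)\le2\exp\Big(-\frac{nt^2}{2(1+D)^2}\Big).$$
By the Borel–Cantelli lemma, the difference tends to $0$ almost surely.

**Step 3: use the shortness of the edges.** Fix $\varepsilon>0$. Extend $m$ by zero outside the cube and mollify it. This gives a Lipschitz function $f$, with values in the unit ball of $H$, such that $\mathbb E\|m(U)-f(U)\|\le\varepsilon$. By (2), the strong law of large numbers and Lemma 2,
$$\limsup_n|Q(m(\mathbf U))-Q(f(\hat{\mathbf U}))|\le(1+D)\varepsilon\quad\text{almost surely.}$$
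Since the rows of $w$ sum to $1$,
$$\Big|Q(f(\hat{\mathbf U}))-\frac1n\sum_i\|f(\hat U_i)\|^2\Big|\le\operatorname{Lip}(f)\,\ell_n\to0 .$$
By (G), the last average tends to $\mathbb E\|f(U)\|^2$, which is within $2\varepsilon$ of $\mathbb E\|m(U)\|^2$.

Together, the three steps give $\limsup_n\big|T_n-\mathbb E\|m(U)\|^2\big|\le(3+D)\varepsilon$ almost surely. Let $\varepsilon\to0$ along a sequence. ∎

This completes the proof of the main theorem. The remaining sections treat the other two theorems of [5].

## 4. The limit is a measure of association

**Theorem 3** ([5, Theorem 3.2]). *Suppose that $K$ is characteristic, so that $P\mapsto\int\phi\,dP$ is injective on probability measures on $[0,1]^q$. Then $\eta\in[0,1]$. Moreover, $\eta=0$ if and only if $X$ and $Y$ are independent, and $\eta=1$ if and only if $Y$ is almost surely a measurable function of $X$.*

*Proof.* We use the usual variance decomposition, as in [4]. Applying the hypothesis to point masses shows that $\phi$ is injective, so $\sigma^2=\mathbb E\|\phi(V)-\bar m\|^2>0$. By (1),
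$$\sigma^2\eta=\mathbb E\|m(U)-\bar m\|^2,\qquad \sigma^2(1-\eta)=\mathbb E\|\phi(V)-m(U)\|^2 .$$
Both quantities are nonnegative. The first vanishes exactly when the conditional law of $V$ given $X$ almost surely equals the law of $V$. Since $\phi$ is injective, the second vanishes exactly when that conditional law is almost surely a point mass. Finally, $V$ and $Y$ are almost surely measurable functions of each other. ∎

## 5. The central limit theorem

Let $N_n=\sqrt n\,(T_n-F_n)$, which is a deterministic multiple of $\hat\eta_n$. Put
$$g_1=\frac1n\sum_{i,j}w_{ij}^2,\qquad g_2=\frac1n\sum_js_j^2,\qquad g_3=\frac1n\sum_{i,j}w_{ij}w_{ji},$$
$$\tilde a=\mathbb E[K(V_1,V_2)^2],\qquad \tilde b=\mathbb E[K(V_1,V_2)K(V_1,V_3)],\qquad \tilde c=(\mathbb EK(V_1,V_2))^2,$$
and
$$S_n^2=\Big(g_1+g_3-\frac2{n-1}\Big)(\tilde a-2\tilde b+\tilde c)+(g_2-1)(\tilde b-\tilde c).$$
This is the normalization $\tilde S_n^2$ of [5, Theorem 3.3], with its terms regrouped.

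> **Theorem 4.** Let $X$ and $Y$ be independent, and fix $D\ge1$ and $\epsilon>0$. For $n\ge4$, every graph with $\max_js_j\le D$ satisfies $\operatorname{Var}N_n\le2(D+3)$. Under (G),
> $$\sup_{x\in\mathbb R}\big|\mathbb P(N_n/S_n\le x)-\Phi(x)\big|\to0$$
> uniformly over all graphs with $\max_js_j\le D$ and $\operatorname{Var}N_n\ge\epsilon$. Here $\Phi$ is the standard normal distribution function.

Theorem 3.3 of [5] assumes the same lower bound on the variance, a bounded ratio $d_{\max}/d_{\min}$, and also $d_{\max}=O((\log n)^\gamma)$. We do not need the last condition. The remark after the proof explains a necessary correction to the way uniformity is phrased in [5].

We follow [5] in first passing to population ranks. There, this step takes a separate cross-moment calculation, and normality is then quoted from [4]. Here, one identity of the type used by Daniels [3] handles all second moments, and a weighted form of Janson's cumulant argument [8] gives normality. There is also a general theory of double-indexed permutation statistics [9, 12, 16], which we do not use.

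*Proof.* Condition on the $X_i$. The pairs $(V_i,\hat V_i)$ are exchangeable and independent of the $X_i$, so the conditional law of $N_n$ does not depend on how the graph is labelled. We may therefore treat $w$ as deterministic.

For each of the $\binom n2$ pairs $e=\{i,j\}$, put
$$t_e=w_{ij}+w_{ji}-\frac2{n-1},\qquad \hat K_e=K(\hat V_i,\hat V_j),\qquad K_e=K(V_i,V_j).$$
For an array $\xi=(\xi_e)$, let $\Lambda(\xi)=n^{-1/2}\sum_et_e\xi_e$. Then $N_n=\Lambda(\hat K)$. With $L=D+3$, direct summation gives
$$\sum_et_e=0,\qquad \sum_{e\ni i}t_e=s_i-1,\qquad \sum_{e\ni i}|t_e|\le L.\tag{3}$$
Using $w_{ij}\le1$ and $\sum_is_i=n$, we also get
$$A:=\frac1n\sum_et_e^2=g_1+g_3-\frac2{n-1}\le2,\qquad B:=\frac1n\sum_i(s_i-1)^2=g_2-1\le D-1 .$$

**Second moments.** Let $\xi$ be any bounded random array whose law is invariant under relabelling the vertices. Put $a=\mathbb E\xi_{12}^2$, $b=\mathbb E\xi_{12}\xi_{13}$ and $c=\mathbb E\xi_{12}\xi_{34}$. Checking the cases $|e\cap e'|=0,1,2$ shows that
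$$\mathbb E\,\xi_e\xi_{e'}=c+(b-c)\,|e\cap e'|+(a-2b+c)\,\mathbf 1\{e=e'\}.$$
Multiply by $t_et_{e'}/n$ and sum. By (3) and $|b|,|c|\le a$,
$$\mathbb E\Lambda(\xi)=0,\qquad \mathbb E\Lambda(\xi)^2=A(a-2b+c)+B(b-c)\le2L\,\mathbb E\xi_{12}^2.\tag{4}$$
Taking $\xi=\hat K$ gives the variance bound. Taking $\xi=K$ gives $\operatorname{Var}\Lambda(K)=S_n^2$. Taking $\xi=\hat K-K$ gives
$$\mathbb E\big(N_n-\Lambda(K)\big)^2\le2L\,\mathbb E(\hat K_{12}-K_{12})^2\le8L\,\mathbb E\Big[\frac1n\sum_i\|\phi(\hat V_i)-\phi(V_i)\|\Big].\tag{5}$$
The right side does not depend on the graph, and it tends to $0$ by Lemma 2 and bounded convergence. In particular, for large $n$ we have $S_n^2\ge\epsilon/2$ for all graphs under consideration.

**Higher cumulants.** Fix $r\ge3$. By multilinearity,
$$\kappa_r(\Lambda(K))=n^{-r/2}\sum_{e_1,\dots,e_r}t_{e_1}\cdots t_{e_r}\,\kappa(K_{e_1},\dots,K_{e_r}).$$
Since $|K_e|\le1$, each joint cumulant is bounded by a constant $C_r$. Since the $V_i$ are independent, it vanishes unless $e_1,\dots,e_r$ form a connected graph.

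A connected tuple can be reordered so that each pair after the first meets an earlier one. By (3), the sum of $|t_e|$ over choices of the first pair is at most $nL$. For each later pair the sum is at most $rL$, because the earlier pairs cover at most $r$ vertices. Hence
$$|\kappa_r(\Lambda(K))|\le C_r\,r!\,r^{r-1}L^r\,n^{1-r/2}\to0 .$$

Now take any sequence of admissible graphs with $n\to\infty$. The variable $\Lambda(K)/S_n$ has mean $0$ and variance $1$, and all its higher cumulants tend to $0$. By the method of moments it converges in law to $N(0,1)$. By (5), so does $N_n/S_n$. The distribution functions converge uniformly because $\Phi$ is continuous. Since the sequence was arbitrary, the convergence is uniform over graphs. ∎

**Remark (uniformity in [5]).** The class $\mathcal J_\theta$ of [5], with $\theta=(D,\gamma,\epsilon)$, consists of the graph sequences satisfying
$$\limsup_n\Big(\frac{d_{\max}}{(\log n)^\gamma}+\frac{d_{\max}}{d_{\min}}\Big)\le D,\qquad \operatorname{Var}N_n\ge\epsilon\ \text{ for all }n\ge D .$$
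Theorem 4 applies to every member of this class. It applies uniformly to any subclass on which a common bound on the degree ratio holds from a common $n$ onward. Some such reading is necessary, because a $\limsup$ places no restriction on the graph at a given $n$.

To see this, take $p=q=1$, the grids $\{i/n\}$ and $K(u,v)=uv$. For the path, (4) and (5) give $\operatorname{Var}N_n\to1/144$. For the star, $N_n/\sqrt n$ is bounded by $1$ and converges in law to $V/2-1/4$, so $\operatorname{Var}N_n\to\infty$. The star also has $S_n^2\ge(n-2)^2/(48n)$, so $|N_n/S_n|\le7$ for large $n$.

For each $k$, consider the sequence that is a star at $n=k$ and a path at every other $n$. All these sequences lie in a single class $\mathcal J_\theta$, with $\epsilon=1/200$ and $D$ large. The supremum of the Kolmogorov distance over that literal class is eventually at least $\Phi(-7)>0$.
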